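\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sand}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Sylow 2-subgroup of the sandpile group of a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sylow $2$-subgroup of the sandpile group of the $m\times n$
grid for all $m$ and $n$. Let $d=\gcd(m+1,n+1)$, and let $a\leq b$ be the
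$2$-adic valuations of $m+1$ and $n+1$, in increasing order. The subgroup is the
direct sum of (i) one cyclic group of each of the orders
$2^{b-a+2},2^{b-a+4},\dots,2^{b+a}$; and (ii) $d-1-a$ cyclic groups of order
$2^{b+3}$. The odd primes were treated recently by Akyar, Delchev, Lupercio,
Serrano, and Shkolnikov, so two was the only prime left. For square grids we
also give the coordinates of the all-ones configuration in such a decomposition.
Together these results answer a question of Akyar et al.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}
The subject of this paper is the structure, at the prime two, of the group
attached to the sandpile model on a rectangle. In this model, introduced by Bak,
Tang, and Wiesenfeld~\cite{BTW}, each site of an $m\times n$ grid holds some
grains of sand. A site holding four or more may topple, passing one grain in
each of the four directions, and grains that cross the boundary are lost.
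Dhar~\cite{Dhar} showed that the stable configurations that keep reappearing as
sand is added form a finite abelian group. This is the {\em sandpile group}
$\sand_{m\times n}$ of the grid; see~\cite{Holroyd} for an introduction. By
planar duality~\cite{CR}, it is also the critical group of the product of two
paths with $m+1$ and $n+1$ vertices.

The order of $\sand_{m\times n}$ is a product of Laplacian eigenvalues, but the
eigenvalues do not say how the group splits into cyclic factors. That problem
was taken up in 1995 by Dhar, Ruelle, Sen, and Verma~\cite{DRSV}, who reduced it
to the Smith normal form of a matrix indexed by one side of the grid and proved
that $\sand_{n\times n}$ requires exactly $n$ generators. The first few square
grids give
\begin{align*}
\sand_{2\times2}&\simeq\Z/8\oplus\Z/24,\\
\sand_{3\times3}&\simeq\Z/4\oplus\Z/112\oplus\Z/224,\\
\sand_{4\times4}&\simeq\Z/8\oplus\Z/8\oplus\Z/1320\oplus\Z/6600.
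\end{align*}
Recently, Akyar, Delchev, Lupercio, Serrano, and Shkolnikov~\cite{ADLSS}
determined the Sylow $p$-subgroup of $\sand_{m\times n}$ for every odd prime
$p$, in terms of the common roots modulo $p$ of two Chebyshev polynomials and
the $p$-adic lifts of those roots.

The prime two is different. On a square, the two Chebyshev polynomials coincide
modulo $2$, and every cyclic factor has even order. For a general rectangle the
number of even factors is $\gcd(m+1,n+1)-1$, as is known from the theory of
$\sigma$-automata~\cite{Sutner}. Finer work at this prime has centered on one
element of the group, the configuration with one grain on every site. Its order
was studied by Florescu, Morar, Perkinson, Salter, and Xu~\cite{FMPSX}. Akyar et
al.~\cite{ABD} found the power of two in that order for all squares,
and~\cite{Rect} treats the same element on rectangles. Section~4 of~\cite{ABD}
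asks for the full $2$-primary Smith form of the square grid and for the position
of the all-ones class in it.

Our main result gives the $2$-primary Smith form of every rectangle. Throughout,
$\nu$ denotes the $2$-adic valuation and $K_{m\times n}$ denotes the Sylow
$2$-subgroup of $\sand_{m\times n}$.

\begin{theorem}\label{thm:main}
Let $m,n\geq1$, and put
\[
d=\gcd(m+1,n+1),\qquad a=\nu(d),\qquad b=\max\{\nu(m+1),\nu(n+1)\}.
\]
Then
\[
K_{m\times n}\simeq\bigoplus_{k=1}^{a}\Z/2^{\,b-a+2k}\ \oplus\
\bigl(\Z/2^{\,b+3}\bigr)^{d-1-a}.
\]
\end{theorem}

For instance, the $31\times31$ grid has $d=32$ and $a=b=5$, so
\[
K_{31\times31}\simeq\Z/4\oplus\Z/16\oplus\Z/64\oplus(\Z/256)^{27}\oplus\Z/1024.
\]
The second half of the question in~\cite{ABD} is answered by
Theorem~\ref{thm:ones}. On a square of odd side $n\geq3$, the decomposition can
be chosen so that the all-ones configuration has coordinate $1$ in the summand
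$\Z/4$, coordinate $2$ in one summand $\Z/2^{a+3}$, and coordinate $0$ in all
the others.

Here is the idea of the proof of Theorem~\ref{thm:main}. A composition identity
for Chebyshev polynomials reduces each rectangle to a square. For a square, the
group is $\Z_2[X]/(F,G)$, where $F$ and $G$ are Chebyshev polynomials exchanged,
up to sign, by reflection in the diagonal of the grid. We then compute the
summands of order less than $2^{a+3}$ and those of order greater than $2^{a+3}$
separately. The first are read from a Hankel matrix representing $G$ modulo
$F$, and the second from a Hankel matrix representing $1/G$. To the precision
required, each matrix is a rescaling of one that agrees modulo $2$ with a matrix
counting walks on a half-line. All leading minors of the walk matrices equal
$1$, and the rescaling then produces orders that increase by factors of $4$.
\medskip

\centerline{\sc outline}
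\medskip

\noindent\ref{section:intro} {\bf Introduction.}\smallskip

\noindent\ref{section:sandpiles} {\bf Sandpiles.} The polynomial presentation of
the sandpile group, and the reduction from rectangles to squares
(Proposition~\ref{prop:reduction}).\smallskip

\noindent\ref{section:hankel} {\bf Some Hankel matrices.}
Lemma~\ref{lemma:hankel} extracts part of a Smith normal form from a congruence
for moments.\smallskip

\noindent\ref{section:square} {\bf The Sylow 2-subgroup for a square grid.} The
small summands (Proposition~\ref{prop:small}), the large summands
(Proposition~\ref{prop:large}), and the proof of
Theorem~\ref{thm:main}.\smallskip

\noindent\ref{section:ones} {\bf The position of the all-ones configuration.}
See Theorem~\ref{thm:ones}.\smallskip

\noindent\ref{section:conclusion} {\bf Conclusion.} Some remaining questions.

\section{Sandpiles}\label{section:sandpiles}
\subsection{Basics}
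Let $v_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq n$, be the vertices of the
grid, and put $v_{ij}=0$ for all other pairs $(i,j)$. The group
$\sand_{m\times n}$ is the cokernel of the reduced Laplacian~\cite{Holroyd}. In
other words, it is the finite abelian group with generators $v_{ij}$ and one
relation
\[
4v_{ij}=v_{i-1,j}+v_{i+1,j}+v_{i,j-1}+v_{i,j+1}
\]
for each vertex. We write $\Z_2$ and $\Q_2$ for the $2$-adic integers and
numbers, and identify $K_{m\times n}$ with $\sand_{m\times n}\otimes\Z_2$. In a
ring that is finitely generated as a $\Z_2$-module, an element is a unit exactly
when it is a unit modulo $2$.

We normalize the Chebyshev polynomials so that they are monic. Define
$S_j,C_j\in\Z[x]$ by
\[
S_j(\alpha+\alpha^{-1})=\frac{\alpha^j-\alpha^{-j}}{\alpha-\alpha^{-1}},\qquad
C_j(\alpha+\alpha^{-1})=\alpha^j+\alpha^{-j}.
\]
Thus $S_0=0$, $S_1=1$, and $xS_j=S_{j-1}+S_{j+1}$. For $j\geq1$, the polynomial
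$S_j$ has degree $j-1$ and satisfies $S_j(-x)=(-1)^{j-1}S_j(x)$ and $S_j(2)=j$.
If $j$ is odd, then $S_j(0)=\pm1$. The following standard identities are checked
by substituting $x=\alpha+\alpha^{-1}$:
\begin{align}
S_{jk}&=S_j\cdot S_k(C_j),\label{eqn:compose}\\
C_j&=xS_j-2S_{j-1},\label{eqn:C}\\
1&=S_j^2-xS_jS_{j-1}+S_{j-1}^2,\label{eqn:cassini}\\
S_{j+k}&=S_jS_{k+1}-S_{j-1}S_k.\label{eqn:add}
\end{align}
By~\eqref{eqn:cassini}, $S_{j-1}$ is a unit modulo $S_j$. So~\eqref{eqn:add} and
the Euclidean algorithm give an equality of ideals in $\Z[x]$,
\begin{equation}\label{eqn:gcd}
(S_j,S_k)=(S_{\gcd(j,k)}).
\end{equation}

The next lemma is \cite[Corollary~2.4]{ADLSS}, up to a change of variable. The
underlying elimination of one row of the grid at a time appears in~\cite{DRSV},
and its Chebyshev form is used in~\cite{FMPSX} for the determinants of folded
grids. We include the short proof.

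\begin{lemma}\label{lemma:presentation}
Let $M=m+1$ and $N=n+1$. There is an isomorphism of groups
\[
\sand_{m\times n}\to\Z[x]/\bigl(S_M(x),\,S_N(x-4)\bigr)
\]
determined by $v_{ij}\mapsto S_i(x)\,S_j(4-x)$.
\end{lemma}
\begin{proof}
The products $S_i(x)S_j(y)$ with $1\leq i\leq m$ and $1\leq j\leq n$ form a
$\Z$-basis of $\Z[x,y]/(S_M(x),S_N(y))$. By the three-term recurrence,
multiplication by $4-x-y$ acts on this basis as the reduced Laplacian. Taking
the cokernel sets $y=4-x$, and $S_N(4-x)=\pm S_N(x-4)$.
\end{proof}

\subsection{From rectangles to squares}
\begin{prop}\label{prop:reduction}
With the notation of Theorem~\ref{thm:main},
\[
K_{m\times n}\simeq\Z_2[x]/\bigl(S_d(x),\ 2^{\,b-a}S_d(x-4)\bigr).
\]
\end{prop}
\begin{proof}
Let $M=m+1$ and $N=n+1$. After transposing the grid if necessary, $\nu(M)=a$ and
$\nu(N)=b$, so that $M/d$ is odd. By Lemma~\ref{lemma:presentation},
$K_{m\times n}$ is the additive group of the ring
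$A=\Z_2[x]/(S_M(x),S_N(x-4))$.

In $A/2A$ we have $S_M(x)=S_N(x)=0$. Hence $S_d(x)=0$ there by~\eqref{eqn:gcd},
and $C_d(x)=0$ there by~\eqref{eqn:C}. Since $S_{M/d}(0)=\pm1$, the element
$S_{M/d}(C_d(x))$ is a unit of~$A$. Now~\eqref{eqn:compose} shows that
$S_d(x)=0$ in $A$ itself. Therefore
\[
A=R/(S_N(x-4)),\qquad\text{where }R=\Z_2[x]/(S_d(x)).
\]
In $R$ we have $C_d(x-4)\equiv C_d(x)=-2S_{d-1}(x)\pmod4$, so $C_d(x-4)=2u$ for
a unit $u$. By~\eqref{eqn:compose},
\[
S_N(x-4)=S_d(x-4)\,S_{N/d}(2u).
\]
It remains to show that $S_k(2u)$ is $2^{\nu(k)}$ times a unit, for every
$k\geq1$ and every unit $u\in R$. If $k$ is odd, then $S_k(2u)\equiv1\pmod2$. The
general case follows by induction from
\[
S_{2k}(2u)=2u\,S_k\bigl(2(2u^2-1)\bigr),
\]
which is another instance of~\eqref{eqn:compose}, because $2u^2-1$ is a unit.
\end{proof}

\section{Some Hankel matrices}\label{section:hankel}
An invertible $n\times n$ matrix over $\Q_2$ can be brought to the form
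$\diag(2^{e_1},\dots,2^{e_n})$ by multiplying on each side by an element of
$\mathrm{GL}_n(\Z_2)$. The integers $e_i$, which may be negative, are unique up
to order. We call them the {\em Smith exponents} of the matrix.

Let $F\in\Z_2[X]$ be monic of degree $n\geq1$ with distinct roots, and let
$R=\Z_2[X]/(F)$. The Smith exponents $e_1,\dots,e_n$ of an invertible element
$\varphi\in R\otimes\Q_2$ are defined to be those of multiplication by
$\varphi$, in the basis $1,X,\dots,X^{n-1}$. They do not change when $\varphi$ is
multiplied by a unit of $R$, and the Smith exponents of $2^k/\varphi$ are the
numbers $k-e_i$. If $\varphi\in R$, then
$R/(\varphi)\simeq\bigoplus_i\Z/2^{e_i}$.

For a polynomial $\varphi$, let $\lambda(\varphi)$ be the coefficient of $X^{-1}$
in the expansion of $\varphi/F$ in descending powers of $X$. By partial
fractions,
\begin{equation}\label{eqn:lambda}
\lambda(\varphi)=\sum_{F(\xi)=0}\frac{\varphi(\xi)}{F'(\xi)}.
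\end{equation}
So $\lambda$ is a linear functional on $R\otimes\Q_2$, and
$\lambda(R)\subseteq\Z_2$ since $F$ is monic.

Call a sequence $\mu_0,\mu_1,\dots$ in $\Z_2$ {\em regular} if
$\det(\mu_{i+j})_{0\leq i,j<\ell}$ is odd for every $\ell\geq1$. Regularity
depends only on the sequence modulo $2$.

\begin{lemma}\label{lemma:hankel}
Let $\varphi\in R\otimes\Q_2$ be invertible, let $e$ and $E$ be integers, and
suppose that
\[
\lambda(X^k\varphi)\equiv2^{\,e+k}\mu_k\pmod{2^E\Z_2}\qquad\text{for all }k\geq0,
\]
where $(\mu_k)$ is regular. Then the Smith exponents of $\varphi$ that are less
than $E$ are exactly those of the numbers $e,e+2,\dots,e+2(n-1)$ that are less
than $E$, each occurring once.
\end{lemma}
\begin{proof}
Put $H(\varphi)=(\lambda(X^{i+j}\varphi))_{0\leq i,j<n}$. This is $H(1)$ times
the matrix of multiplication by $\varphi$. Since $\lambda(X^k)=0$ for $k<n-1$ and
$\lambda(X^{n-1})=1$, we have $H(1)\in\mathrm{GL}_n(\Z_2)$. So $\varphi$ and
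$H(\varphi)$ have the same Smith exponents.

By regularity, Gaussian elimination gives $(\mu_{i+j})=LDL^t$, where $L$ is
lower unitriangular over $\Z_2$ and $D$ is diagonal with unit entries. Let
$Q=\diag(1,2,\dots,2^{n-1})$. Then
\[
H':=\bigl(2^{\,e+i+j}\mu_{i+j}\bigr)=(QLQ^{-1})\,(2^eQDQ)\,(QLQ^{-1})^t.
\]
The entries of $QLQ^{-1}$ are $2^{i-j}L_{ij}$, so it too is lower unitriangular
over $\Z_2$. Hence the Smith exponents of $H'$ are $e,e+2,\dots,e+2(n-1)$.

Finally, $H(\varphi)\equiv H'\pmod{2^E}$, and matrices congruent modulo $2^E$
have the same Smith exponents below $E$. Indeed, after scaling by a power of two
we may assume that both are integral and that $E>0$. These exponents are then
determined by the cokernel over $\Z/2^E$.
\end{proof}

Our regular sequences come from the generating function of the Catalan numbers,
\[
c=c(z)=z^{-1}+z^{-3}+2z^{-5}+5z^{-7}+\cdots,
\]
which is the unique element of $z^{-1}\Z[[z^{-1}]]$ with $c+c^{-1}=z$. The next
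lemma is classical; see~\cite{Aigner}.

\begin{lemma}\label{lemma:catalan}
If $\sum_{k\geq0}\mu_kz^{-k-1}$ equals either $c$ or $c/(1-c)$, then $(\mu_k)$
is regular.
\end{lemma}
\begin{proof}
Let $J$ be the adjacency matrix of the path on $\{0,1,2,\dots\}$ with a loop of
weight $\theta\in\{0,1\}$ at $0$, and let
$w_\theta=\sum_k(J^k)_{00}\,z^{-k-1}$. Cutting a closed walk at its returns to
$0$ gives $w_\theta=1/(z-\theta-w_0)$. Thus $w_0=c$ and $w_1=c/(1-c)$. The matrix
$((J^{i+j})_{00})_{0\leq i,j<\ell}$ is the Gram matrix of the zeroth columns of
$J^0,\dots,J^{\ell-1}$. The zeroth column of $J^i$ has entry $1$ in position $i$
and vanishes beyond it, so the determinant is $1$.
\end{proof}

\section{The Sylow 2-subgroup for a square grid}\label{section:square}
In this section $n\geq1$, $M=n+1$, and $a=\nu(M)$. We use the variable $X=x-2$,
in which reflection in the diagonal of the grid becomes $X\mapsto-X$. Put
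\[
F(X)=S_M(X+2),\qquad G(X)=S_M(X-2),\qquad R=\Z_2[X]/(F).
\]
The roots of $F$ are the $n$ distinct numbers
\begin{equation}\label{eqn:roots}
\xi=\alpha+\alpha^{-1}-2=(1-\alpha)^2/\alpha,\qquad
\alpha^{2M}=1,\quad\alpha\neq\pm1,
\end{equation}
and none of them equals $0$ or $\pm4$. By Lemma~\ref{lemma:presentation},
$K_{n\times n}\simeq R/(G)$. This group is finite, so $G$ is invertible in
$R\otimes\Q_2$, and our task is to find its Smith exponents. We write $z=X/2$
throughout.

\subsection{The small summands}
\begin{prop}\label{prop:small}
The Smith exponents of $G$ that are less than $a+3$ are exactly those of the
numbers $2,4,\dots,2a$ that are less than $a+3$, each occurring once.
\end{prop}
\begin{proof}
All congruences between series in this proof are in the ring
$\mathcal{O}=\Z_2[[X^{-1}]]$. Write $c/(1-c)=\sum_k\mu_kz^{-k-1}$, and put
\[
\rho=\frac{1+c(z)}{1-c(z)}=1+\sum_{k\geq0}2^{k+2}\mu_kX^{-k-1}\in1+4\mathcal{O}.
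\]
Since $z\pm2=(1\pm c)^2/c$, we have $\rho^2=(X+4)/(X-4)$.

Let $u=c(X+2)$ and $v=c(X-2)$, each of which is $X^{-1}$ times an element of
$\mathcal{O}$ with constant term $1$. By the definition of $S_M$,
\[
F=\frac{u^{-M}-u^M}{u^{-1}-u},\qquad G=\frac{v^{-M}-v^M}{v^{-1}-v}.
\]
The squares of the two denominators are $X(X+4)$ and $X(X-4)$. The ratio of the
denominators has constant term $1$, so it equals $\rho$. Setting $q=u/v$, we
obtain
\begin{equation}\label{eqn:ratio}
\frac GF=\rho\,q^M\,\frac{1-v^{2M}}{1-u^{2M}}.
\end{equation}

The equation $u+u^{-1}-v-v^{-1}=4$ can be written as $(v-u)(1-uv)=4uv$. Hence
\[
q=1-4\kappa,\qquad\text{where }\kappa=\frac{u}{1-uv}\in\mathcal{O}.
\]
Modulo $2$ we have $u\equiv v$, and so
$\kappa\equiv u/(1+u^2)=1/(X+2)\equiv1/X$. For $j\geq2$, the number
$\binom Mj4^j=M\binom{M-1}{j-1}4^j/j$ lies in $8M\Z_2$. Therefore
\[
q^M\equiv1+\frac{4M}X\quad\text{and}\quad q^{2M}\equiv1\pmod{8M}.
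\]
The second congruence says that $u^{2M}\equiv v^{2M}$, so the last factor
in~\eqref{eqn:ratio} is congruent to $1$. Thus $G/F\equiv\rho+4M/X\pmod{8M}$.
Comparing coefficients,
\begin{equation}\label{eqn:small moments}
\lambda(G)\equiv4(\mu_0+M),\qquad
\lambda(X^kG)\equiv2^{k+2}\mu_k\ \ (k\geq1)\pmod{2^{a+3}}.
\end{equation}

If $M$ is odd, then $a=0$, and since $\mu_0=1$, all of these moments are
divisible by $8$. So no Smith exponent is less than $3$, as claimed. If $M$ is
even, the sequence $\mu_0+M,\mu_1,\mu_2,\dots$ is regular by
Lemma~\ref{lemma:catalan}, and Lemma~\ref{lemma:hankel} applies with $e=2$ and
$E=a+3$. The Smith exponents below $a+3$ are then the terms of $2,4,\dots,2n$
below $a+3$. This proves the proposition, since $n\geq a$ and $2(a+1)\geq a+3$.
\end{proof}

\begin{example}\label{example:3x3}
For the $3\times3$ grid, $F=X^3+6X^2+10X+4$ and $G=X^3-6X^2+10X-4$. The Hankel
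matrix of $G$ is
\[
\left[\begin{array}{rrr}
-12&72&-320\\72&-320&1248\\-320&1248&-4576
\end{array}\right]
\equiv
\left[\begin{array}{rrr}
20&8&0\\8&0&0\\0&0&0
\end{array}\right]\pmod{32}.
\]
This agrees with~\eqref{eqn:small moments}, where $(\mu_k)=(1,1,2,3,6,\dots)$.
The Smith exponents below $5$ are $2$ and $4$. The determinant is
$100352=2^{11}\cdot7^2$, so the third exponent is $5$.
\end{example}

\subsection{The large summands}
To study $1/G$, we first evaluate $G$ at the roots of $F$. These are taken in an
algebraic closure of $\Q_2$, to which we extend $\nu$. Let
\[
r=S_{M-1}(X+2)\in R.
\]
By~\eqref{eqn:cassini}, $r^2=1$. (Multiplication by $r$ is reflection in a
central axis of the grid.)

\begin{lemma}\label{lemma:value}
Let $\xi$ be a root of $F$, and let $s$ be either solution of $s+s^{-1}=\xi/2$.
Then
\[
G(\xi)=r(\xi)\,\frac{2s^2F(4s^2)}{1-s}.
\]
\end{lemma}
\begin{proof}
Since $\xi\neq\pm4$, we have $s\neq\pm1$. Take $\alpha$ as in~\eqref{eqn:roots},
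so that $\alpha^M=\pm1$ and $r(\xi)=-\alpha^M$. Put
\[
\delta=\alpha-\alpha^{-1},\qquad\delta'=\frac{1-s}{1+s}\,\delta.
\]
We have $\delta^2=\xi(\xi+4)$ and $\xi\pm4=2(1\pm s)^2/s$. It follows that
$\delta'^2=(\xi-2)^2-4$ and $\delta\delta'=2\xi(s^{-1}-s)$. So
$\beta=(\xi-2+\delta')/2$ satisfies $\beta+\beta^{-1}=\xi-2$ and
$\beta-\beta^{-1}=\delta'$. For $q=\beta/\alpha$, using $\xi s=2s^2+2$, we find
\begin{align*}
q+q^{-1}&=\tfrac12\bigl((\xi+2)(\xi-2)-\delta\delta'\bigr)=2\xi s-2=4s^2+2,\\
\frac{q-q^{-1}}{\delta'}
&=\frac12\Bigl((\xi+2)-(\xi-2)\frac{1+s}{1-s}\Bigr)
=\frac{2-\xi s}{1-s}=-\frac{2s^2}{1-s}.
\end{align*}
Therefore
\[
G(\xi)=\frac{\beta^M-\beta^{-M}}{\delta'}
=\alpha^M\,S_M(q+q^{-1})\,\frac{q-q^{-1}}{\delta'}
=-\alpha^M\,\frac{2s^2F(4s^2)}{1-s}.\qedhere
\]
\end{proof}

If a root of unity $\alpha$ has order $2^j$ with $j\geq1$, then
$\nu(1-\alpha)=2^{1-j}$; if its order is not a power of two, then
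$\nu(1-\alpha)=0$. By~\eqref{eqn:roots}, every root of $F$ therefore satisfies
$0\leq\nu(\xi)\leq1/2$, apart from $\xi=-2$, which is a root exactly when $M$ is
even. Since $F(0)=M$, the polynomial
\[
P(z):=\frac{F(2z)}M=\prod_{F(\xi)=0}\Bigl(1-\frac{2z}\xi\Bigr)
\]
lies in $\Z_2[z]$ and has constant term $1$. If $M$ is even, then
\begin{equation}\label{eqn:P}
P(z)=(1+z)P_1(z),\qquad P_1\in1+2\Z_2[z].
\end{equation}

\begin{cor}\label{cor:sum}
The sum of the Smith exponents of $G$ is $n(a+3)-2a$.
\end{cor}
\begin{proof}
In Lemma~\ref{lemma:value}, choose $s$ with $\nu(s)=1-\nu(\xi)$. Then $\nu(s)>0$
unless $\xi=-2$, in which case $s$ is a primitive cube root of unity. In both
cases $1-s$ and $F(4s^2)/M=P(2s^2)$ are units. Hence
$\nu(G(\xi))=a+3-2\nu(\xi)$. Now sum over $\xi$, using
$\sum_\xi\nu(\xi)=\nu(F(0))=a$.
\end{proof}

\begin{prop}\label{prop:large}
The Smith exponents of $G$ that are greater than $a+3$ are exactly those of the
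numbers $2,4,\dots,2a$ that are greater than $a+3$, each occurring once.
\end{prop}
\begin{proof}
If $M$ is odd, then all $n$ exponents are at least $3$ by
Proposition~\ref{prop:small}, and their sum is $3n$ by Corollary~\ref{cor:sum}.
So they all equal $3$. From now on $M$ is even. Put
\[
\eta=\frac{8Mr}{G}\in R\otimes\Q_2,\qquad
\psi(s)=\frac{s^{-2}-s^{-1}}{P(2s^2)}.
\]
Each Smith exponent $e$ of $G$ corresponds to the Smith exponent $a+3-e$ of
$\eta$, so we must find the negative Smith exponents of $\eta$. By
Lemma~\ref{lemma:value},
\begin{equation}\label{eqn:eta}
\eta(\xi)=4\psi(s)\qquad\text{whenever $F(\xi)=0$ and $s+s^{-1}=\xi/2$.}
\end{equation}
\smallskip

\noindent[{\bf Splitting $\psi$}]: Let $\T$ be the $2$-adic completion of
$\Z_2[z]$, that is, the ring of power series over $\Z_2$ whose coefficients tend
to zero. Regard $s$ as an indeterminate with $s+s^{-1}=z$. The ring
$\Z_2[s,s^{-1}]$ is free over $\Z_2[z]$ with basis $1,s$, so its $2$-adic
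completion is $\T\oplus\T s$. There $P(2s^2)$ is invertible, being congruent to
$1$ modulo $2$. We may therefore write
\begin{equation}\label{eqn:split}
\psi(s)=U(z)+V(z)\,s,\qquad U,V\in\T.
\end{equation}
Since $s^{-2}-s^{-1}=(z^2-z-1)+(1-z)s$, we have $V\equiv1+z\pmod2$.

Substitute for $s$ in~\eqref{eqn:split} each of the two primitive cube roots of
unity. In both cases $z=-1$, and by~\eqref{eqn:eta} the left side is
$\eta(-2)/4$. Hence
\begin{equation}\label{eqn:UV}
4U(-1)=\eta(-2),\qquad V(-1)=0.
\end{equation}
In particular, $V=(1+z)V_1$ with $V_1\in\T$. As $\T/2\T=\F_2[z]$ is a domain,
$V_1\equiv1\pmod2$. Together with~\eqref{eqn:P}, this gives
\begin{equation}\label{eqn:unit}
V/P=V_1/P_1\in1+2\T.
\end{equation}
\smallskip

\noindent[{\bf A residue formula}]: Let $\E$ be the $2$-adic completion of
$\Z_2[[z^{-1}]][z]$. Its elements are the series
$\Theta=\sum_{j\in\Z}\theta_jz^j$ over $\Z_2$ with $\theta_j\to0$ as
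$j\to+\infty$. Write $\res\Theta=\theta_{-1}$, and write
$\Theta=\Theta_++\Theta_-$, where $\Theta_+\in\T$ and $\Theta_-$ contains the
negative powers of $z$. The roots of $P$ are the numbers $\zeta=\xi/2$, and
those other than $-1$ have $\nu(\zeta)<0$. After extending scalars to a
splitting field of $P$, the linear factors of $P$ have inverses
\[
\frac1{z+1}=\sum_{j\geq0}(-1)^jz^{-j-1},\qquad
\frac1{z-\zeta}=-\sum_{j\geq0}\zeta^{-j-1}z^j\quad(\zeta\neq-1).
\]
So the partial fraction expansion of $1/P$ gives, for every $\Theta\in\E$,
\begin{equation}\label{eqn:residue}
\res\frac\Theta P=\frac{\Theta_+(-1)}{P'(-1)}
-\sum_{\zeta\neq-1}\frac{\Theta_-(\zeta)}{P'(\zeta)}.
\end{equation}
\smallskip

\noindent[{\bf The moments of $\eta$}]: Fix $k\geq0$. Substituting the Catalan
series for $s$, put
\[
\Phi=2^{k+2}z^k\,\psi(c(z))\in(2z)^{k+2}\,\Z_2[[z^{-1}]].
\]
Then $\Phi_+$ is a polynomial in $X=2z$ with coefficients in $\Z_2$, so
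$\lambda(\Phi_+)\in\Z_2$. At a root $\zeta=\xi/2\neq-1$, every series in
$\Z_2[[z^{-1}]]$ converges, and $c(\zeta)+c(\zeta)^{-1}=\zeta$.
So~\eqref{eqn:eta} gives
\[
\Phi_-(\zeta)=\xi^k\eta(\xi)-\Phi_+(\zeta).
\]
The substitution $s\mapsto c(z)$ extends by continuity to a ring homomorphism
$\T\oplus\T s\to\E$. Applying it to~\eqref{eqn:split}, we have
\[
\Theta:=2^{k+2}z^kV(z)\,c(z)=\Phi-2^{k+2}z^kU(z).
\]
Thus $\Theta_-=\Phi_-$, while $\Theta_+(-1)=\Phi_+(-1)-(-2)^k\eta(-2)$
by~\eqref{eqn:UV}. Formula~\eqref{eqn:residue} now reads
\[
-\res\frac\Theta P
=\sum_{F(\xi)=0}\frac{\xi^k\eta(\xi)-\Phi_+(\xi/2)}{P'(\xi/2)},
\]
the sum running over all the roots, including $-2$. Since
$P'(\xi/2)=2F'(\xi)/M$, formula~\eqref{eqn:lambda} shows that the right side is
$(M/2)\bigl(\lambda(X^k\eta)-\lambda(\Phi_+)\bigr)$. Therefore
\[
\lambda(X^k\eta)\equiv2^{\,3-a+k}\mu_k\pmod{\Z_2},\qquad\text{where }
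\mu_k=-\frac{2^a}M\,\res\Bigl(z^kc(z)\,\frac VP\Bigr).
\]

By~\eqref{eqn:unit}, $\mu_k$ is congruent modulo $2$ to the coefficient of
$z^{-k-1}$ in $c$. So $(\mu_k)$ is regular by Lemma~\ref{lemma:catalan}, and
Lemma~\ref{lemma:hankel} applies with $e=3-a$ and $E=0$. The negative Smith
exponents of $\eta$ are the negative numbers among $3-a+2j$, for $0\leq j<n$.
The corresponding exponents of $G$ are the numbers $2a-2j$ that exceed $a+3$.
Since $n\geq a$, this is the assertion.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the list of length $n$ consisting of $2,4,\dots,2a$ and $n-a$ copies of
$a+3$. By Propositions~\ref{prop:small} and~\ref{prop:large}, it agrees with the
list of the $n$ Smith exponents of $G$ in all entries other than $a+3$. So the
two lists are equal, which proves the theorem for squares.

For a general rectangle, apply Proposition~\ref{prop:reduction}. If $d=1$, the
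group is trivial, as claimed. If $d>1$, the group is $R/(2^{b-a}G)$, where $R$
and $G$ belong to the square of side $d-1$. The factor $2^{b-a}$ raises each of
the $d-1$ Smith exponents of $G$ by $b-a$.
\end{proof}

\begin{remark}
For even $M$, the proofs of Propositions~\ref{prop:small} and~\ref{prop:large}
did not use Corollary~\ref{cor:sum}, so it serves as a check:
$(2+4+\dots+2a)+(n-a)(a+3)=n(a+3)-2a$.
\end{remark}

\begin{cor}
If $d\geq3$, then the order in $\sand_{m\times n}$ of a single grain at a corner
is $2^{\,b+\max\{a,3\}}$ times an odd number.
\end{cor}
\begin{proof}
In Lemma~\ref{lemma:presentation}, the corner $v_{11}$ maps to the identity
element of a ring, so its order is the exponent of the group. Now apply
Theorem~\ref{thm:main}, noting that $d-1-a>0$ when $d\geq3$.
\end{proof}

\section{The position of the all-ones configuration}\label{section:ones}
We keep the notation of Section~\ref{section:square}, write $K=K_{n\times n}$,
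and let $\one\in K$ be the image of $\sum_{i,j}v_{ij}$. We need one result from
the literature.

\begin{theorem}[{\cite[Theorem~1]{ABD}}]\label{thm:order}
The order of $\one$ in $K$ is $4$ if $n=1$, is $2$ if $n$ is even, and is
$2^{a+2}$ if $n\geq3$ is odd.
\end{theorem}

By a {\em basis} of $K$ we mean a list of generators for the summands in a
decomposition of $K$ into nontrivial cyclic groups. If $n=1$, then $\one$
generates $K\simeq\Z/4$. The other cases are as follows.

\begin{theorem}\label{thm:ones}
Let $n\geq2$.
\begin{enumerate}
\item If $n$ is even, then $\one=4\gamma$, where $\gamma$ belongs to a basis of
$K\simeq(\Z/8)^n$.
\item If $n$ is odd, then $\one=\gamma_1+2\gamma_2$, where $\gamma_1$ and
$\gamma_2$ belong to a common basis of $K$ and have orders $4$ and $2^{a+3}$,
respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(1) holds for every element of order $2$ in $(\Z/8)^n$. For part~(2), write
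$M=2h$ with $h\geq2$, and return to the variable $x=X+2$, so that
$R=\Z_2[x]/(S_M)$. We use the standard identities
\[
S_h^2=\sum_{j=1}^{h}S_{2j-1},\qquad S_hS_{h-1}=\sum_{j=1}^{h-1}S_{2j},\qquad
S_M'=\sum_{j=1}^{M-1}S_jS_{M-j}.
\]
Running the three-term recurrence down from $S_M=0$ shows that $S_{M-j}=rS_j$
in~$R$.
\medskip

\noindent[{\bf Definition of $\gamma_1$ and $\gamma_2$}]: By
Lemma~\ref{lemma:presentation}, $\one$ is represented by $\sigma(x)\sigma(4-x)$,
where $\sigma=S_1+\dots+S_{M-1}=S_h^2+S_hS_{h-1}$. By~\eqref{eqn:add},
$S_h^2-S_{h-1}^2=S_{M-1}=r$. So, modulo $4R$,
\[
\sigma(x)\sigma(4-x)\equiv\sigma(x)\sigma(-x)=S_h^2(S_h^2-S_{h-1}^2)=rS_h^2=S_h^2.
\]
Taylor expansion gives $G=S_M(x-4)\equiv-4S_M'\pmod{16R}$. Thus
$\gamma_1:=-G/4$ lies in $R$, and
\[
\gamma_1\equiv S_M'=S_h^2+2r\sum_{j=1}^{h-1}S_j^2\pmod{4R}.
\]
Hence $\sigma(x)\sigma(4-x)=\gamma_1+2\gamma_2$ for an element $\gamma_2\in R$
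congruent to $r\sum_{j<h}S_j^2$ modulo~$2$. Since
$xS_j^2=S_{j-1}S_j+S_jS_{j+1}$, multiplying by $x$ makes this sum telescope
modulo $2$:
\begin{equation}\label{eqn:gamma2}
x\gamma_2\equiv rS_{h-1}S_h\pmod{2R}.
\end{equation}
In $K$ we have $4\gamma_1=0$. As $a\geq1$, Theorem~\ref{thm:order} shows that
$2\gamma_2$ has order $2^{a+2}$, so $\gamma_2$ has order $2^{a+3}$.
\medskip

\noindent[{\bf Reduction modulo $2$}]: By~\eqref{eqn:compose}
and~\eqref{eqn:C},
\[
K/2K=\F_2[x]/(S_M)=\F_2[x]/(xS_h^2).
\]
The image of $\gamma_1$ here is $S_h^2$, which is nonzero. Let $W\subseteq K/2K$
be the image of the set of elements killed by $2^{a+2}$. We claim that the image
of $\gamma_2$ is not in $W$.

By~\eqref{eqn:small moments}, every moment of $X^{a+1}G$ is divisible by
$2^{a+3}$, so $X^{a+1}G\in2^{a+3}R$. Consequently, if $w\in R$ and
$2^{a+2}w\in GR$, then $X^{a+1}w\in2R$. Thus $x$ acts nilpotently on the ideal
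$W$. The dimension of $W$ is the number of cyclic summands of $K$ of order at
most $2^{a+2}$, which is at most $a$ by Theorem~\ref{thm:main}. So $x^aW=0$.

If the image of $\gamma_2$ were in $W$, then~\eqref{eqn:gamma2} would force
$xS_h$ to divide $x^{a-1}S_{h-1}$ in $\F_2[x]$. For $a=1$ this is impossible by
degrees, since $S_{h-1}\neq0$. For $a\geq2$ it would imply that $S_h$ divides
$x^{a-2}$, because $S_h$ and $S_{h-1}$ are coprime. But $S_h$ has degree
$h-1\geq2^{a-1}-1>a-2$. This proves the claim.
\medskip

\noindent[{\bf Choice of basis}]: Start with any basis of $K$. If an element
$\gamma$ has an odd coefficient at a basis element $\epsilon$, then its order is
at least that of $\epsilon$. If the orders are equal, $\epsilon$ may be replaced
by $\gamma$ in the basis. Since $\gamma_1\notin2K$ and $4\gamma_1=0$, the element
$\gamma_1$ can replace the basis element of order $4$. By the claim, $\gamma_2$
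has an odd coefficient at some element of the new basis whose order is at least
$2^{a+3}$. That order is then exactly $2^{a+3}$, and $\gamma_2$ can replace this
element.
\end{proof}

\begin{example}
For $n=3$, we have $R=\Z_2[x]/(x^3-2x)$ and $K\simeq\Z/4\oplus\Z/16\oplus\Z/32$,
as in Example~\ref{example:3x3}. Here $\one=13x^2+4x$, and the proof gives
$\gamma_1=3x^2-12x+14$ and $\gamma_2=5x^2+8x-7$. The element $\gamma_2$ is a unit
of $R$, so it has order $32$.
\end{example}

\section{Conclusion}\label{section:conclusion}
We end with some questions that remain.
\medskip

\noindent{\bf 1.} The sequence $\Z/4,\Z/4^2,\dots,\Z/4^a$ in the group of a
square was found in two pieces, one from $G$ and one from $1/G$. Is there a
single family of configurations, or of discrete harmonic functions modulo powers
of two, that accounts for the whole sequence?
\smallskip

\noindent{\bf 2.} The symmetries of the rectangle act on $K_{m\times n}$.
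Theorem~\ref{thm:main} describes only the underlying abelian group. What is its
structure as a module over the symmetry group?
\smallskip

\noindent{\bf 3.} What are the analogues of Theorem~\ref{thm:main} for grids on a
cylinder or a torus? For the torus, the row-by-row elimination leaves a module
with two generators over a polynomial ring, so block Hankel matrices may be
needed.

\end{document}
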